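\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{A Liouville theorem for convex functions with partially periodic Monge-Amp\`ere measure}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu\not\equiv0$ be a nonnegative locally finite Borel measure on $\R^n$ that is invariant under a lattice of any rank $k\in\{1,\dots,n\}$. We prove that every global convex solution of
\[
\det D^2u=\mu\quad\text{in }\R^n
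\]
is a quadratic polynomial plus a function with the same periods, provided that the mass of $\mu$ per period, within distance $R$ of the span of the lattice, is $O(R^\theta)$ for a dimensional exponent $\theta>0$. Nothing is assumed about the growth of $u$. For $k=n$ the mass condition is empty, and we recover the theorem of Jin, Li, Tran and Tu. When the mass per period is finite, we parametrize all solutions by a quadratic polynomial and a convex body in $\R^{n-k}$.

In the plane we obtain the optimal exponent, $\theta=1$. In all dimensions, the statement fails for $\theta>1$ if $k\le n-1$, and for $\theta>1/2$ if $k\le n-2$.
\end{abstract}

\section{Introduction}

Entire solutions of a periodic elliptic equation often inherit its periodicity, up to polynomials. For uniformly elliptic equations this holds under growth conditions, by the theorems of Avellaneda-Lin \cite{AL} and Moser-Struwe \cite{MS}. For the Monge-Amp\`ere equation
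\begin{equation}\label{eq:main}
\det D^2u=\mu\quad\text{in }\R^n,\qquad n\ge2,
\end{equation}
convexity takes the place of a growth condition. If $\mu$ is Lebesgue measure, all convex solutions are quadratic, by the J\"orgens-Calabi-Pogorelov theorem \cite{Jo,Cal,Po}. Caffarelli-Li \cite{CL04} showed that they are quadratic plus periodic if $\mu$ has a positive H\"older continuous periodic density. Li-Lu \cite{LL} allowed measurable densities between two positive constants. Finally, Jin-Li-Tran-Tu \cite[Theorem 1.3]{JLTT} treated every nonzero locally finite measure that is periodic in $n$ independent directions. Related results concern asymptotically periodic densities \cite{TZ}, rates of homogenization \cite{JLTT2}, equations with drift \cite{Wa}, and the complex equation \cite{HT}.

The lattices in these works have full rank. For measures with fewer symmetries, the results we know of concern special densities. Jin-Xiong \cite{JX} classified the solutions of $\det D^2u=|x_1|^\alpha$ in $\R^2$, and Li-Liu-Ma-Zhang \cite{LLMZ} proved a quadratic splitting for a weighted equation on $(0,\infty)^l\times\R^m$.

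We show that the theorem of \cite{JLTT} extends to lattices of every rank. Let $1\le k\le n$ and $d=n-k$. We write $X=(x,y)\in\R^k\times\R^d$ and $V=\R^k\times\{0\}$. After a linear change of variables, the lattice is $\Gamma=\Z^k\times\{0\}$. Throughout, $\mu\not\equiv0$ is a nonnegative locally finite Borel measure with
\begin{equation}\label{eq:per}
\mu(W+z)=\mu(W)\quad\text{for all }z\in\Gamma\text{ and all Borel sets }W\subset\R^n,
\end{equation}
and solutions are understood in the Alexandrov sense. The \emph{mass per period} is the measure
\[
\nu(F):=\mu\big([0,1)^k\times F\big),\qquad F\subset\R^d .
\]
We regard $\R^0$ as a point of volume one. Our only other hypothesis is
\begin{equation}\label{eq:growth}
\liminf_{R\to\infty}R^{-\theta}\nu(B_R)<\infty .
\end{equation}
It holds for all $\theta\ge0$ when $\mu$ has finite mass on $\R^n/\Gamma$, and in particular when $k=n$.

\subsection{Main results}

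\begin{Definition}[Periodic solution]\label{def:per}
A convex solution $u$ of \eqref{eq:main} is a \emph{periodic solution} if $u=P+v$, where $v$ is $\Gamma$-periodic and
\begin{equation}\label{eq:P}
P(x,y)=\tfrac12(x+By)^\top A(x+By)+b\cdot(x+By).
\end{equation}
Here $A$ is a positive definite symmetric $k\times k$ matrix, $B$ is a $k\times d$ matrix, and $b\in\R^k$.
\end{Definition}

The differences $u(\cdot+z)-u$, $z\in\Gamma$, determine $P$, so the decomposition is unique. We first describe the periodic solutions in the case of finite mass. We denote by $h_K$ the support function of a convex set $K$.

\begin{Theorem}\label{thm:param}
Assume \eqref{eq:per} and $\nu(\R^d)<\infty$. For each periodic solution $u=P+v$ there is a convex body $K\subset\R^d$ such that
\begin{equation}\label{eq:compat}
\lim_{t\to\infty}\frac{v(x,ty)}t=h_K(y)\qquad\text{and}\qquad |K|\det A=\nu(\R^d).
\end{equation}
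Conversely, each pair $(P,K)$ satisfying the second identity comes from a periodic solution, which is unique up to an additive constant.
\end{Theorem}

For $k=n$ this is \cite[Theorem 1.2]{JLTT}, which builds on Li \cite{Li}. The proof uses familiar arguments from optimal transport; compare \cite{Mc,CE}. Our main result says that there are no other solutions.

\begin{Theorem}\label{thm:main}
There exists $\theta=\theta(n)>0$ with the following property. Let $1\le k\le n$, and let $\mu$ satisfy \eqref{eq:per} and \eqref{eq:growth}. Then every global convex solution of \eqref{eq:main} is a periodic solution.
\end{Theorem}

For instance, let $\mu=\sum_{z\in\Gamma}\delta_z$ be a Dirac comb of rank $k$. Modulo constants, its solutions correspond bijectively to the pairs $(P,K)$ with $|K|\det A=1$.

In the plane we can determine the best exponent.

\begin{Theorem}\label{thm:plane}
For $n=2$, Theorem \ref{thm:main} holds with $\theta=1$.
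\end{Theorem}

Thus one period suffices in $\R^2$ whenever $\sup_X\mu(B_1(X))<\infty$. This includes all bounded densities.

\begin{Remark}
If $\mu$ is invariant under all translations in $V$, then applying these theorems to the lattices $2^{-j}\Gamma$ shows that $v$ depends only on $y$.
\end{Remark}

Hypothesis \eqref{eq:growth} cannot be dropped. The function $e^{y/2}\cosh x$ has Hessian determinant $e^y/4$, which is independent of $x$. In fact the conclusion already fails at polynomial growth.

\begin{Example}\label{ex:sharp}
Suppose that $k\le n-1$ and $\theta>1$, or that $k\le n-2$ and $\theta>\frac12$. Then there is a measure $\mu\not\equiv0$, invariant under $V$ and with $\nu(B_R)=O(R^\theta)$, for which \eqref{eq:main} has a convex solution that is not a periodic solution.
\end{Example}

So the threshold is a power of $R$ for every $k<n$, and Theorem \ref{thm:plane} is sharp. We do not determine the optimal exponent for $n\ge3$. Our $\theta(n)$ comes from a compactness argument and is not explicit.

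\subsection{Key difficulties and proof ideas}

When $k=n$, the measure resembles Lebesgue measure on large sections. These sections then have the doubling and engulfing properties, on which the Harnack inequality of \cite{JLTT} rests. When $k<n$, hypothesis \eqref{eq:growth} does not make $\mu$ doubling at large scales. Even for finite mass, the expected blow-down limit is $\frac12|x|^2+h_K(y)$, which is neither strictly convex nor differentiable. Our proof uses no Harnack inequality, so it is new for $k=n$ as well. It has three steps.

First, we prove a Pogorelov estimate in the direction of a period, with an error term, whose constants are polynomial in the doubling ratio. With Minkowski's theorem on lattice points, it bounds the size of the sections along $V$. By \eqref{eq:growth}, the sections must then expand almost linearly in all transversal directions.

Second, we deduce that at most heights the rescaled measure is close to Lebesgue measure on $V$. We classify the solutions for this limiting measure.

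Third, we prove an improvement of flatness for the difference of two solutions near such a degenerate limit. Applied to $u(\cdot+z)-u$, it shows that this function is affine. The compactness scheme follows \cite{Ca,Sa}, and we use the half-relaxed limits of \cite{BP}. The limiting equation is obtained from convex envelopes, through a measure version of a computation of Caffarelli-Guti\'errez \cite{CG} that also appears in \cite{JLTT}.

In the plane we use the partial Legendre transform, as in \cite{DS,JX}. Periodicity makes the transformed equation linear up to the derivative of a bounded function. This bounds the second difference of $u$, which is a subsolution as in \cite{CL04}, and a capacity argument shows that it is constant.

Section \ref{sec:sections} contains the first step, and Section \ref{sec:blow} the other two. Theorems \ref{thm:param} and \ref{thm:main} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:plane} in Section \ref{sec:plane}. Example \ref{ex:sharp} is constructed in Section \ref{sec:ex}.

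\section{Growth of sections}\label{sec:sections}

The constants $c,C>0$ depend only on $n$ unless stated otherwise. For a convex function $u$ we write $\mu_u(W)=|\partial u(W)|$. If $u$ is global, $u^*$ is its Legendre transform and $\Omega_u$ is the interior of $\{u^*<\infty\}$. Slopes are written $\zeta=(p,q)\in\R^k\times\R^d$. We use the following standard facts; see \cite{Fi,Gu}.

\begin{itemize}
\item The measure $\mu_u$ is weakly continuous under locally uniform convergence. For global $u$, it is the image under $Du^*$ of Lebesgue measure on $\Omega_u$.
\item The Dirichlet problem for a finite measure is uniquely solvable on a bounded convex domain with zero boundary values, and on a ball with continuous boundary values. The solutions converge locally uniformly if the measures converge weakly with bounded masses. For a smooth positive density the solution is smooth in the interior, provided that the boundary values vanish or $n=2$.
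\item If $\phi\le\psi$ in a bounded open set $U$, with equality on $\partial U$, then $\partial\psi(U)\subset\partial\phi(U)$.
\item If $\phi=0$ on the boundary of a bounded convex domain $S$, then Alexandrov's estimate $|\phi|^n\le C(\operatorname{diam}S)^{n-1}\operatorname{dist}(\cdot,\partial S)\,\mu_\phi(S)$ holds.
\end{itemize}

\subsection{Symmetric sections}

Let $u$ be convex on $\R^n$ with $\mu_u\not\equiv0$. For $h>0$ we set
\[
E_h:=\{X:\ u(X)+u(-X)-2u(0)\le h\}.
\]
Adding an affine function to $u$ does not change $E_h$, so we assume $u\ge u(0)=0$. The set $E_h$ is a symmetric convex body. Indeed, if it contained a line, then $\partial u(\R^n)$ would lie in a hyperplane. We denote by $\|\cdot\|_h$ the norm with unit ball $E_h$, and by $F_h$ the projection of $E_h$ to $\R^d$. The sets $E_h$ exhaust $\R^n$, and
\begin{equation}\label{eq:nest}
E_h\subset E_{th}\subset tE_h\qquad\text{for }t\ge1 .
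\end{equation}
We call $u$ \emph{normalized} if $B_1\subset E_1\subset B_n$. By John's lemma, for each $h$ there is a linear map $T$ such that $u(T\,\cdot)/h$ is normalized. Composing with a rotation, we arrange $TV=V$. We call this function a \emph{normalization of $u$ at height $h$}. Its Monge-Amp\`ere measure is $|\det T|\,h^{-n}\mu_u(T\,\cdot)$, and $|\det T|$ is comparable to $|E_h|$.

\begin{Lemma}\label{lem:norm}
There is $C_0=C_0(n)$ such that, for normalized $u$, the following holds. There is an affine function $\ell$ for which $\phi=u-\ell$ satisfies
\[
\phi\ge-C\ \text{ in }\R^n,\qquad \phi\le-1\ \text{ on }E_1,\qquad S:=\{\phi<0\}\subset B_{C_0-2}.
\]
Moreover, with $m=\mu_u(B_{C_0})$, we have $m\ge c$, $\mu_u(B_{1/2})\le C$ and $(1+c/m)E_{1/2}\subset E_1$.
\end{Lemma}

\begin{proof}
The set $\{u^*\le1\}$ has support function $X\mapsto\inf_{t>0}(1+u(tX))/t\ge0$. This function is at most $2$ on $E_1$. If $X\in\partial E_1$, it is at least $\frac12$ at one of the points $\pm X$. Hence $\{u^*\le1\}$ lies in $\overline B_2$ and has width at least $\frac1{2n}$ in all directions. By John's lemma it contains a ball $B_c(\zeta_0)$. Thus $u\ge\zeta_0\cdot X+c|X|-1$, and we take $\ell=\zeta_0\cdot X+2n+2$.

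Alexandrov's estimate gives $\operatorname{dist}(E_1,\partial S)\ge c/m$. So $m\ge c$, and $u$ is $Cm$-Lipschitz on $E_1$. This implies the last inclusion. The bound on $\mu_u(B_{1/2})$ follows from $0\le u\le1$ in $B_1$.
\end{proof}

Now let $u$ solve \eqref{eq:main}, and put $m(h):=h^{-n}|E_h|\,\mu(C_0E_h)$. By Lemma \ref{lem:norm},
\begin{equation}\label{eq:m}
c\le m(h)\le C\frac{\mu(C_0E_h)}{\mu(\frac1{2n}E_h)},\qquad \Big(1+\frac c{m(h)}\Big)E_{h/2}\subset E_h .
\end{equation}
The average of the translates of $\mu$ over $[0,1)^k\times\{0\}$ is $\bar\mu=dx\otimes\nu$. With $J=[-1,1]^k\times\{0\}$, we therefore have $\mu(W)\le\bar\mu(W+J)$ and $\bar\mu(W)\le\mu(W+J)$. Every slice of $E_h$ parallel to $V$ has $k$-dimensional volume at most $|E_h\cap V|$. The slices over $\frac12F_h$ have volume at least $2^{-k}|E_h\cap V|$. Hence \eqref{eq:m} gives, for some $C_1=C_1(n)\ge1$,
\begin{equation}\label{eq:vol}
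m(h)\le C\frac{\nu(C_1F_h)}{\nu(C_1^{-1}F_h)},\qquad h^n\le C\,|E_h\cap V|^2\,|F_h|\,\nu(C_1F_h),
\end{equation}
whenever $J\subset\frac1{4n}E_h$. If $\mu=\bar\mu$, then \eqref{eq:vol} holds for all $h>0$.

\subsection{A Pogorelov estimate in the direction of a period}

The next lemma replaces the homogenization estimates of \cite{CL04,JLTT}. It needs neither correctors nor a smooth limit.

\begin{Lemma}\label{lem:stab}
Let $S\subset B_{C_0}$ be a convex domain and $0<\eps\le1$. Let $\phi,\psi\in C(\overline S)$ be convex, vanish on $\partial S$, and have Monge-Amp\`ere masses at most $m$. Suppose that $\mu_\phi(W)\le\mu_\psi(W+\overline B_\eps)$ for all open sets $W$ with $W+\overline B_\eps\subset S$. Then
\[
\psi-\phi\le Cm^{1/n}\eps^{\beta},\qquad\beta:=\tfrac1{3n}.
\]
\end{Lemma}

\begin{proof}
We may assume $m=1$. By Alexandrov's estimate and convexity, the extensions of $\phi$ and $\psi$ by zero have $C^{1/n}$ norms at most $C$. Let $\eta=\eps^\beta$, $g=(1+\eta)\psi-\phi$, and $U_t=\{g>t\}$ for $t\ge0$. Then $U_{t+\delta}+\overline B_\eps\subset U_t$ with $\delta=C\eta^3$. Comparing gradient images in $U_t$, we get
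\[
\mu_\phi(U_{t+\delta})\le\mu_\psi(U_t)\le(1+\eta)^{-n}\mu_\phi(U_t).
\]
Hence $\mu_\phi(U_{j\delta})\le(1+\eta)^{-nj}$.

Suppose $0<t<\max g$, and let $\ell$ support $(1+\eta)\psi$ at a maximum point of $g$. Then $\phi-\ell$ equals $-\max g$ at that point and is at least $-t$ on $\partial U_t$. So $\partial\phi(U_t)$ contains a ball of radius $c(\max g-t)$. Therefore $\max g\le j\delta+C(1+\eta)^{-j}$ for all $j\ge1$. The choice $j=\lceil\eta^{-2}\rceil$ gives $g\le C\eta$, and so $\psi-\phi\le C\eta$.
\end{proof}

\begin{Proposition}\label{prop:pog}
Let $u$ be normalized and $m=\mu_u(B_{C_0})$. Suppose that $\mu_u$ is invariant under translation by $\eps e$, where $|e|=1$ and $0<\eps\le1$. Then
\[
u(X+te)+u(X-te)-2u(X)\le Cm^2(t^2+\eps^\beta)\qquad\text{for }|X|,|t|\le\tfrac12 .
\]
\end{Proposition}

\begin{proof}
Let $\phi$ and $S$ be as in Lemma \ref{lem:norm}. The measure $\tilde\mu=\int_0^1\mu_u(\cdot+s\eps e)\,ds$ is invariant under $\R e$. Let $\psi$ solve $\mu_\psi=\tilde\mu$ in $S$ with zero boundary values. Lemma \ref{lem:stab}, used twice, gives $|\phi-\psi|\le\delta:=Cm^{1/n}\eps^\beta$. If $\delta\ge\frac14$, the claim follows from $0\le u\le1$ in $\overline B_1$ and $m\ge c$.

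Otherwise $|\psi|\le C$, and $\psi\le-\frac34$ on $\overline B_1$. We mollify $\tilde\mu$ and add a small constant. This gives smooth solutions $\psi_j\to\psi$, with masses at most $2m$, whose densities are constant in the direction $e$. By Alexandrov's estimate, $|D\psi_j|\le Cm$ on $\{\psi_j\le-\frac14\}$. Lemma \ref{lem:pog}, applied to $\psi_j+\frac14$, gives $\partial_{ee}\psi_j\le Cm^2$ in $\overline B_1$. So the second difference of $u$ is at most $Cm^2t^2+4\delta$.
\end{proof}

\begin{Proposition}\label{prop:growth}
For each $\eta\in(0,1)$ there is $\theta=\theta(n,\eta)>0$ with the following property. If $\mu$ satisfies \eqref{eq:per} and \eqref{eq:growth}, and $u$ solves \eqref{eq:main}, then there are arbitrarily large $H$ with
\[
\nu(F_H)\le H^\eta\qquad\text{and}\qquad|F_H|\ge H^{d-\eta}.
\]
\end{Proposition}

\begin{proof}
Let $\gamma=\frac\eta{4n}$, $N=\lceil\frac4{\beta\gamma}\rceil+1$ and $\theta=\frac\gamma{5N}$. Fix $h_0\ge1$ with $J\subset\frac1{4n}E_{h_0}$ and $\nu(C_1^{-1}F_{h_0})>0$. Since $F_H\subset HF_1$, \eqref{eq:growth} and \eqref{eq:vol} provide arbitrarily large $H$ such that
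\[
\nu(C_1F_H)\le H^{2\theta},\qquad m(h)\le H^{2\theta}\quad\text{for }h_0\le h\le H .
\]
For $z\in\Gamma\setminus\{0\}$ let $\sigma(h)=h\|z\|_h^2$. We claim that, if $H$ is large, then $\sigma(H)\ge H^{-2\gamma}$ for all such $z$.

Suppose that $h\in[h_0,H]$ and $\sigma(h)\le H^{-\gamma}$. In the normalization at height $h$, the period $z$ has length $\eps\le n\|z\|_h\le nH^{-\gamma/2}$. Let $t=H^{-\beta\gamma/4}$, so that $\eps^\beta\le Ct^2$. Proposition \ref{prop:pog} with $X=0$ shows that $tz/\|z\|_h\in E_{h'}$, where $h'=H^{5\theta}t^2h$. Thus
\[
\sigma(h')\le H^{5\theta}\sigma(h),\qquad H^{-\beta\gamma/2}h\le h'\le H^{-\beta\gamma/4}h .
\]
If $\sigma(H)<H^{-2\gamma}$, we repeat this step starting from $h=H$. Within $N$ steps the height falls below $h_0$. The bound $\sigma\le H^{-\gamma}$ persists because $5\theta N=\gamma$. The first height $h<h_0$ satisfies $h\ge H^{-\beta\gamma/2}$, and so
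\[
\|z\|_{h_0}^2\le\|z\|_h^2=\sigma(h)/h\le H^{-\gamma/2}.
\]
For large $H$ no nonzero lattice vector is this short. The claim follows.

By Minkowski's convex body theorem, the claim gives $|E_H\cap V|\le2^kH^{k/2+k\gamma}$. The second inequality in \eqref{eq:vol} then yields $|F_H|\ge cH^{d-2k\gamma-2\theta}\ge H^{d-\eta}$.
\end{proof}

\section{Blow-down limits and improvement of flatness}\label{sec:blow}

\subsection{Blow-down limits}

\begin{Lemma}\label{lem:flat}
Let $u$ be convex on $\R^n$ with $\mu_u=\lambda\,dx\otimes\delta_0$ and $\lambda>0$. Then, up to an affine function, $u=P+h_K(y)$, where $P$ is as in \eqref{eq:P} and $K\subset\R^d$ is a convex body.
\end{Lemma}

\begin{proof}
\textbf{Step 1.} We show that $f=u(\cdot,0)$ has a globally Lipschitz gradient. By \eqref{eq:vol}, $m(h)\le C$ for all $h$. Letting $\eps\to0$ in Proposition \ref{prop:pog}, we obtain
\begin{equation}\label{eq:c11}
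u(X+Z)+u(X-Z)-2u(X)\le Ch\|Z\|_h^2\qquad\text{for }X,Z\in\tfrac1{2n}E_h,\ Z\in V.
\end{equation}
For large $h$, the choice $X=0$, $Z\in V\cap\partial E_1$ gives $E_h\cap V\subset C\sqrt h\,E_1$. On the other hand, \eqref{eq:vol} and $|F_h|\le h^d|F_1|$ give $|E_h\cap V|\ge c_uh^{k/2}$, where $c_u>0$ depends on $u$. Hence $E_h\cap V$ contains a ball of radius $c_u'\sqrt h$ centered at $0$. Now let $h\to\infty$ in \eqref{eq:c11}.

\textbf{Step 2.} We show that $\Omega=\Omega_u$ projects onto $\R^k$. Since $Du^*\in V$ a.e., $u^*(p,q)=g(p)$ is constant on each slice $\Omega_p=\{q:(p,q)\in\Omega\}$. If $Du^*(p,q)=(x,0)$, then $\{p\}\times\Omega_p\subset\partial u(x,0)$. So $p=Df(x)$, and this slice is bounded. By convexity, $\Omega\cap(B_R\times\R^d)$ is bounded for every $R$. Moreover,
\begin{equation}\label{eq:push}
\lambda\,|\{x:\ Df(x)\in W\}|=|\Omega\cap(W\times\R^d)|\qquad\text{for Borel }W\subset\R^k .
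\end{equation}
Thus each set $\{|Df|<R\}$ has finite measure. As $Df$ is Lipschitz, $|Df(x)|\to\infty$ when $|x|\to\infty$. A continuous monotone map with this property is onto. By \eqref{eq:push}, the projection of $\Omega$ is dense, and so it is all of $\R^k$.

\textbf{Step 3.} For fixed $y$, the two functions $p\mapsto h_{\Omega_p}(\pm y)$ are concave on $\R^k$ and have a nonnegative sum. Hence both are affine, and
\[
h_{\Omega_p}(y)=h_K(y)+p\cdot By,\qquad K=\overline{\Omega_0}.
\]
The map $B$ is linear because the left side is convex in $y$ for every $p$. In particular $|\Omega_p|=|K|$, and \eqref{eq:push} says that $\det D^2f^*=|K|/\lambda$ on $\R^k$. The J\"orgens-Calabi-Pogorelov theorem holds for Alexandrov solutions (see \cite{CL03,Fi}), so $f^*$ and $f$ are strictly convex quadratic polynomials. Finally $f=g^*$, and
\[
u(x,y)=\sup_p\big(p\cdot x+h_{\Omega_p}(y)-g(p)\big)=f(x+By)+h_K(y).\qedhere
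\]
\end{proof}

By \eqref{eq:nest}, both terms of
\[
\mathcal G(h):=\log\nu(F_h)+\log\frac{h^d}{|F_h|}
\]
are nondecreasing in $h$.

\begin{Definition}
Let $M\ge1$. A height $h$ is \emph{$M$-good} for $u$ if
\[
J\subset M^{-1}E_{h/M},\qquad\nu(F_{h/M})>0,\qquad\mathcal G(Mh)-\mathcal G(h/M)\le M^{-1}.
\]
\end{Definition}

\begin{Proposition}\label{prop:blow}
Let $u_j$ solve \eqref{eq:main} for measures $\mu_j$ satisfying \eqref{eq:per}, and let $h_j$ be $j$-good for $u_j$. Then a subsequence of the normalizations $\tilde u_j=u_j(T_j\,\cdot)/h_j$ converges locally uniformly in $\R^n$ to a function as in Lemma \ref{lem:flat}.
\end{Proposition}

\begin{proof}
Let $F^j=F_{h_j}$, where sections refer to $u_j$, and fix $t>0$. One of the symmetric convex bodies $F_{th_j}$ and $tF^j$ contains the other, and the ratio of their volumes tends to $1$. So $\frac t2F^j\subset F_{th_j}\subset2tF^j$ for large $j$. As this holds for all $t$, the definition of a good height gives
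\begin{equation}\label{eq:conc}
\nu_j(tF^j)/\nu_j(F^j)\to1\qquad\text{for every }t>0 .
\end{equation}
By \eqref{eq:vol}, $m(th_j)\le C$ for large $j$, with $C$ independent of $t$. By \eqref{eq:m}, for each $i$ we have $0\le\tilde u_j\le2^i$ on $B_{(1+c)^i}$ when $j$ is large. So a subsequence converges to a global convex function $\bar u$, and $\mu_{\bar u}\not\equiv0$ by Lemma \ref{lem:norm}.

The sets $T_j^{-1}J$ shrink to $0$. Hence $\mu_{\bar u}$ is also the limit of the rescaled averages $\bar\mu_j$. These have the form $dx\otimes\tilde\nu_j$, and $\tilde\nu_j(B_t\setminus B_{1/t})\to0$ for all $t>1$ by \eqref{eq:conc}. Thus $\mu_{\bar u}=\lambda\,dx\otimes\delta_0$.
\end{proof}

\subsection{Differences of solutions near a degenerate limit}

\begin{Lemma}\label{lem:env}
Let $u,w$ be convex on $\R^n$ with $\mu_w\ge\mu_u$, and let $g=u+s(u-w)$ with $s>0$. Let $U$ be a bounded convex domain. Let $G$ be the convex envelope of $g$ in $\overline U$, and let $\mathcal C=\{G=g\}\cap U$. Then $\mu_G\le\mu_u|_{\mathcal C}$ in $U$. The same holds for $U=\R^n$ if $u-w$ is bounded.
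\end{Lemma}

\begin{proof}
For a.e.\ $\zeta\in\partial G(U)$, the function $G-\zeta\cdot X$ has a unique minimum point and $g-\zeta\cdot X$ attains its minimum. The two points then coincide, so $\mu_G$ is carried by $\mathcal C$. Since $G+sw\le(1+s)u$, with equality on $\mathcal C$,
\[
\mu_G\le\mu_{G+sw}\le(1+s)^n\mu_u\qquad\text{on }\mathcal C .
\]
In particular $\mu_G\ll\mu_u$. If the claim fails, then $\mu_G\ge t^n\mu_u|_W$ for some $t>1$ and some $W\subset\mathcal C$ with $0<\mu_u(W)<\infty$. Lemma \ref{lem:mink}, applied to $G/t$ and $w$, gives $\mu_{G+sw}(W)\ge(t+s)^n\mu_u(W)$, a contradiction.
\end{proof}

\begin{Proposition}\label{prop:lin}
Let $K\subset\R^d$ be a convex body with $0$ in its interior. Set
\[
\bar u=\tfrac12|x|^2+h_K(y),\qquad U_r=\{|x|^2<r,\ h_K(y)<r\}.
\]
Let $u_j,w_j$ be convex functions on $\R^n$ that converge locally uniformly to $\bar u$ and satisfy $\mu_{u_j}=\mu_{w_j}$. Let $\eps_j>0$, and suppose that $D_j=(w_j-u_j)/\eps_j$ satisfies $|D_j|\le1$ on $\overline U_1$. Then there is an affine function $\ell$ such that, along a subsequence,
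\[
\limsup_{j\to\infty}\ \sup_{U_r}|D_j-\ell|\le Cr^{3/4}\qquad\text{for }0<r\le\tfrac1{16}.
\]
\end{Proposition}

\begin{proof}
Let $U=U_1$, and let $\tau$ range over a sequence decreasing to $0$. Let $G^+_{j,\tau}$ and $G^-_{j,\tau}$ be the convex envelopes in $\overline U$ of $w_j+\tau D_j$ and $u_j-\tau D_j$. We pass to a subsequence along which they converge locally uniformly in $U$, for every $\tau$, to functions $G^\pm_\tau$. By Lemma \ref{lem:env},
\[
|G^\pm_\tau-\bar u|\le\tau,\qquad\mu_{G^\pm_\tau}\le\mu_{\bar u}=|K|\,dx\otimes\delta_0 .
\]
On $\overline U$ define
\[
D_*(X)=\liminf_{j\to\infty,\ X'\to X}D_j(X'),\qquad D^*(X)=\limsup_{j\to\infty,\ X'\to X}D_j(X').
\]
The function $g_\tau=\bar u+\tau D_*$ is lower semicontinuous. We have $G^+_\tau\le g_\tau$ in $U$, and every affine minorant of $g_\tau$ on $\overline U$ lies below $G^+_\tau$. The same relations hold between $\bar u-\tau D^*$ and $G^-_\tau$. Therefore Steps 1 and 2 below also apply to $-D^*$.

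\textbf{Step 1.} We show that
\begin{equation}\label{eq:vert}
D_*(x,y)\ge D_*(x,0)-3h_K(y)\qquad\text{for }(x,y)\in U,\ |x|<\tfrac12 .
\end{equation}
Let $\tau<\frac1{16}$, $|p|<\frac12$ and $q\in(1-3\tau)K$. Comparison with the point $(p,0)$ shows that any minimum point of $g_\tau-p\cdot x-q\cdot y$ satisfies $\frac12|x-p|^2+3\tau h_K(y)\le2\tau$. So it lies in $U$, and $(p,q)$ is a subgradient of $G^+_\tau$ there. Since $\mu_{G^+_\tau}$ is carried by $V$, the minimum point lies in $V$ for a.e.\ such $(p,q)$. By continuity,
\begin{equation}\label{eq:min}
\min_{\overline U}\,(g_\tau-p\cdot x-q\cdot y)=\min_{|x|\le1}\,(g_\tau(x,0)-p\cdot x)
\end{equation}
for all such $(p,q)$. Given $(x_0,y_0)$, take $p=x_0$ and choose $q$ with $q\cdot y_0=(1-3\tau)h_K(y_0)$. Then
\[
D_*(x_0,y_0)+3h_K(y_0)\ge\min_{|x|\le1}\Big(\frac{|x-x_0|^2}{2\tau}+D_*(x,0)\Big).
\]
Letting $\tau\to0$ gives \eqref{eq:vert}.

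\textbf{Step 2.} We show that $\Delta D_*(\cdot,0)\le3d$ in $\{|x|<\frac12\}$ in the viscosity sense. Let a quadratic polynomial $\varphi$ touch $D_*(\cdot,0)$ locally from below at $x_0$. Put $\gamma_\tau=G^+_\tau(\cdot,0)$. For small $\tau$ and $x$ near $x_0$ we have $\partial\gamma_\tau(x)\subset B_{1/2}$. Then \eqref{eq:min} gives
\[
\partial\gamma_\tau(x)\times(1-3\tau)K\subset\partial G^+_\tau(x,0).
\]
Hence $\det D^2\gamma_\tau\le(1-3\tau)^{-d}$ near $x_0$ in the Alexandrov sense, and so in the viscosity sense.

For small $\tau$ the function $\Phi=\frac12|x|^2+\tau\varphi$ is strictly convex. Its tangent planes at points near $x_0$ lie below $g_\tau(\cdot,0)$ on the whole unit ball, because $D_*$ is bounded. By \eqref{eq:min} with $q=0$, they lie below $\gamma_\tau$. So $\Phi$ touches $\gamma_\tau$ from below at $x_0$, and $\det(I+\tau D^2\varphi)\le(1-3\tau)^{-d}$. Letting $\tau\to0$ gives $\Delta\varphi\le3d$.

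\textbf{Step 3.} We show that $D_*=D^*$ a.e.\ on $U\cap V$. The set $U\cap\{D_*<D^*\}$ is contained in the open set $O_\tau=\{G^+_\tau+G^-_\tau<2\bar u\}$. At a common contact point of the two envelopes we have $G^+_{j,\tau}+G^-_{j,\tau}=u_j+w_j$. So a compact subset of $O_\tau$ contains no such point when $j$ is large. Lemma \ref{lem:env} then gives $\mu_{G^+_\tau}+\mu_{G^-_\tau}\le\mu_{\bar u}$ in $O_\tau$. Consequently
\[
\mu_{\bar u}|_{\{D_*<D^*\}}\le2\mu_{\bar u}-\mu_{G^+_\tau}-\mu_{G^-_\tau}\qquad\text{in }U .
\]
The right side tends weakly to $0$ as $\tau\to0$, so the left side vanishes.

\textbf{Step 4.} By Step 2, $D_*(\cdot,0)-C|x|^2$ is superharmonic and $D^*(\cdot,0)+C|x|^2$ is subharmonic in $\{|x|<\frac12\}$. Such functions are everywhere the limits of their averages over small balls. By Step 3, $D_*(\cdot,0)$ and $D^*(\cdot,0)$ are therefore the same function, and its distributional Laplacian is bounded by $3d$. Its $C^{1,1/2}$ norm on $\{|x|\le\frac14\}$ is at most $C$. Let $\ell(x)$ be its linear Taylor polynomial at $0$. By \eqref{eq:vert} and the analogous bound for $-D^*$,
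\[
\ell-Cr^{3/4}\le D_*\le D^*\le\ell+Cr^{3/4}\qquad\text{on }\overline U_r .\qedhere
\]
\end{proof}

For a solution $u$ of \eqref{eq:main} and $z\in\{e_1,\dots,e_k\}$, we define
\[
\omega(h):=\min_{\ell\text{ affine}}\ \max_{E_h}|u(\cdot+z)-u-\ell|,\qquad\Theta(h):=\frac{\omega(h)}{h\|z\|_h}.
\]

\begin{Proposition}\label{prop:decay}
There are $r\in(0,1)$ and $M\ge1$, depending only on $n$, such that every $M$-good height $h$ satisfies $\Theta(h)\le2$ and $\Theta(rh)\le\frac12\Theta(h)$.
\end{Proposition}

\begin{proof}
We choose $r=r(n)$ at the end. If no $M$ works, there are counterexamples with $j$-good heights for every $j$, and we may assume that they have the same rank $k$. The quantity $\Theta$ is unchanged by normalization, by linear changes of variables, and by adding affine functions. By Proposition \ref{prop:blow}, we may therefore assume that the heights equal $1$ and that
\[
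u_j\to\bar u=\tfrac12|x|^2+h_K(y).
\]
Here $K$ has barycenter $0$, so that $-K\subset nK$. The period $z$ has become a vector $z_j\in V$ with $z_j\to0$.

The sections of $u_j$ converge to those of $\bar u$. Thus, for fixed $t>0$ and large $j$,
\[
\overline U_{t/(2n+4)}\subset E_t\subset U_{2t},\qquad\|z_j\|_t=(1+o(1))\,t^{-1/2}|z_j| .
\]
The $p$-components of the subgradients of $u_j$ converge to $x$ locally uniformly. So $\omega(1)\le(1+o(1))|z_j|$, and $\Theta(1)\le2$ for large $j$.

If $\omega(1)=0$, the second claim is trivial. Otherwise let $\eps_j=\omega(1)$ and $w_j=u_j(\cdot+z_j)-\ell_j$, where $\ell_j$ attains the minimum in $\omega(1)$. Then $w_j\to\bar u$, and $\mu_{w_j}=\mu_{u_j}$ by periodicity. We apply Proposition \ref{prop:lin} after the scaling $u\mapsto s^{-1}u(\sqrt s\,x,sy)$ with $s=\frac1{2n+4}$, which fixes $\bar u$. Along a subsequence we obtain $\omega(r)\le Cr^{3/4}\omega(1)$, and hence $\Theta(r)\le Cr^{1/4}\Theta(1)$. For small $r=r(n)$ this is a contradiction.
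\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:param}]
For a periodic solution, each function $v(\cdot,y)$ is periodic with $D_x^2v\ge-A$. Hence $|D_xv|\le C|A|$, and the oscillation of $v(\cdot,y)$ is bounded uniformly in $y$. The shear $(x,y)\mapsto(x+By,y)$ preserves $\Gamma$, $\nu$ and the limit in \eqref{eq:compat}. So we may assume $B=0$ and $b=0$.

We then have $\partial u(X+(z,0))=\partial u(X)+(Az,0)$ for $z\in\Z^k$. Since $\Omega_u$ is convex, $\Omega_u=\R^k\times\operatorname{int}K$ for a closed convex set $K$. The map $Du^*$ descends to $\Sigma=(\R^k/A\Z^k)\times\operatorname{int}K$ and sends Lebesgue measure to the measure induced by $\mu$ on $\R^n/\Gamma$. This gives $|K|\det A=\nu(\R^d)$, so $K$ is a convex body. The first identity in \eqref{eq:compat} holds because the recession function of $u$ is the support function of $\Omega_u$.

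\emph{Uniqueness.} Let $u_1,u_2$ have the same data $(P,K)$, and let $D=u_2-u_1$, which is periodic. Young's inequality gives
\[
D(Du_1^*)\ge u_1^*-u_2^*\ge D(Du_2^*)\qquad\text{a.e.\ on }\Sigma .
\]
The two outer functions have the same distribution, and $|\Sigma|<\infty$. So equality holds a.e., which means $Du_1^*=Du_2^*$ a.e. Hence $D$ is constant.

\emph{Existence.} Suppose first that $\mu=\sum_{i=1}^Nm_i\sum_{z\in\Gamma}\delta_{X_i+z}$, with $m_i>0$ and with the $X_i$ distinct modulo $\Gamma$. For $a\in\R^N$ put
\begin{align*}
g_a(\zeta)&=\max_{i,z}\big(\zeta\cdot(X_i+z)-P(X_i+z)-a_i\big),\\
\mathcal F(a)&=\int_\Sigma\big(g_a-\tfrac12p^\top A^{-1}p\big)\,d\zeta+\sum_im_ia_i .
\end{align*}
The integrand is $A\Z^k$-periodic. Since $|\Sigma|=\sum m_i$, the function $\mathcal F$ is unchanged when a constant is added to all $a_i$, and
\[
\mathcal F(a)\ge(\min m_i)(\max a_i-\min a_i)-\text{const}.
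\]
So $\mathcal F$ has a minimum point. There $0=\partial_i\mathcal F=m_i-|\{\zeta\in\Sigma:Dg_a(\zeta)\in X_i+\Gamma\}|$. Thus $u(X)=\sup_{\zeta\in\R^k\times K}(\zeta\cdot X-g_a(\zeta))$ is a periodic solution with data $(P,K)$.

In general, we approximate $\mu$ weakly by such measures with the same mass per period. The periodic parts $v_j$, normalized by $v_j(0)=0$, satisfy $|D_xv_j|\le C|A|$ and $D_yv_j\in K$. A subsequence converges and gives a periodic solution whose body is contained in $K$. By \eqref{eq:compat} this body has volume $|K|$, so it equals $K$.
\end{proof}

\begin{Lemma}\label{lem:alg}
If $u$ solves \eqref{eq:main} and $a_i=u(\cdot+e_i)-u$ is affine for $i=1,\dots,k$, then $u$ is a periodic solution.
\end{Lemma}

\begin{proof}
The constants $A_{ij}=a_i(\cdot+e_j)-a_i$ form a symmetric matrix. So there is a polynomial $\frac12x^\top Ax+x\cdot B'y+b\cdot x$ with the same differences $a_i$, and it differs from $u$ by a periodic function. This function is bounded on $V$, so convexity gives $A\ge0$. If $A$ were singular, $u$ would be affine on a line, and $\mu$ would vanish. Take $B=A^{-1}B'$, and absorb the terms that depend only on $y$ into $v$.
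\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r$ and $M$ be as in Proposition \ref{prop:decay}. Let $\theta=\theta(n,\eta)$ be as in Proposition \ref{prop:growth}, with $\eta=\eta(n)$ to be chosen. Fix $z\in\{e_1,\dots,e_k\}$ and put $h_i=r^{-i}$. Let $i_0$ be any index with $J\subset M^{-1}E_{h_{i_0}/M}$ and $\nu(F_{h_{i_0}/M})>0$.

Proposition \ref{prop:growth} provides arbitrarily large $H$ with $\mathcal G(H)\le2\eta\log H$. Let $N$ be the largest integer with $Mh_N\le H$. The intervals $[h_i/M,Mh_i]$ have bounded overlap, so for large $H$
\[
\sum_{i=i_0+1}^N\big(\mathcal G(Mh_i)-\mathcal G(h_i/M)\big)\le C\big(\mathcal G(H)-\mathcal G(h_{i_0}/M)\big)\le C\eta N .
\]
Hence at most $C_2\eta N$ of these heights fail to be $M$-good, where $C_2=C_2(n)$.

Since $\omega$ is nondecreasing and $\|z\|_h$ is nonincreasing, $\Theta(h_{i-1})\le r^{-1}\Theta(h_i)$ for every $i$. At good heights we have $\Theta(h_{i-1})\le\frac12\Theta(h_i)$. We descend from the largest good height, where $\Theta\le2$, and find
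\[
\Theta(h_{i_0})\le2\cdot2^{-(N-i_0)}(2/r)^{C_2\eta N}.
\]
Choose $\eta$ with $(2/r)^{C_2\eta}\le\frac32$, and let $H\to\infty$. Then $\omega(h_{i_0})=0$. As $i_0$ can be arbitrarily large, $u(\cdot+z)-u$ is affine on $\R^n$. Lemma \ref{lem:alg} completes the proof.
\end{proof}

\section{The optimal exponent in the plane}\label{sec:plane}

We use the following observation twice. Let $\mathcal E(\eta)=\int\mathcal A(D\eta,D\eta)$, where $\mathcal A$ is a nonnegative matrix-valued measure. Suppose that a sequence of smooth compactly supported cutoffs has bounded energy and is eventually equal to $1$ on each compact set. Then there is such a sequence with energy tending to $0$. Indeed, the mean of $N$ cutoffs whose gradients have disjoint supports has energy $O(1/N)$.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
The case $k=2$ is contained in Theorem \ref{thm:main}. So let $k=1$, and choose $R_j\to\infty$ with $\nu([-R_j,R_j])=O(R_j)$. Set
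\[
Q=u(\cdot+e_1)+u(\cdot-e_1)-2u\ge0 .
\]

\textbf{Step 1.} We show that $u$ is superlinear in $x$. The limit of $u(x,y)/x$ as $x\to+\infty$ does not depend on $y$. If it is finite, we may assume that it is $0$. Then $u$ is nonincreasing in $x$, and $|u|=o(N)$ on $[-1,N]\times[-T-1,T+1]$ for fixed $T$. The subgradients on $[0,N]\times[-T,T]$ thus have $p=O(1)$ and $q=o(N)$. Hence $N\nu([-T,T])=o(N)$, which is false for large $T$. The case $x\to-\infty$ is the same.

Consequently $w(p,y)=\max_x(px-u(x,y))$ is finite on $\R^2$. It is convex in $p$, concave in $y$, and locally Lipschitz.

\textbf{Step 2.} We show that there is a Borel function $g$ with $|g|\le1$ such that
\begin{equation}\label{eq:w}
w_{yy}+(w_{pp}+g_p)\,\nu=0
\end{equation}
in the sense of distributions. Suppose first that $u$ is smooth, with periodic density $f>0$. Then $w_{yy}=-f(w_p,y)w_{pp}=-\partial_p[\Phi(w_p,y)]$, where $\Phi(x,y)=\int_0^xf(t,y)\,dt$. Periodicity gives $|\Phi(x,y)-x\Phi(1,y)|\le\Phi(1,y)$, and $\nu=\Phi(1,y)\,dy$. So each test function $\eta$ satisfies
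\[
\Big|\iint w\,\eta_{yy}\,dp\,dy+\iint w\,\eta_{pp}\,dp\,d\nu\Big|\le\iint|\eta_p|\,dp\,d\nu .
\]
In general, we approximate $u$ on a large ball by solutions with smooth positive periodic densities. By Step 1, their partial Legendre transforms converge to $w$ uniformly near the support of $\eta$. So the inequality persists, and the Hahn-Banach theorem gives $g$.

\textbf{Step 3.} We show that $Q$ is bounded. Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1=\chi(0)$, and let
\[
\rho_s(p,y)=\int\chi\Big(\frac{p-p'}s\Big)\,w_{pp}(dp',y)\ge0 .
\]
We claim that the oscillation of $\rho_s$ on $\R^2$ is bounded by a constant depending only on $\chi$. The function $w(sp,y)/s$ satisfies an equation of the form \eqref{eq:w} with the measure $\nu/s^2$. So we may take $s=1$. Then $\rho=\rho_1$ solves
\begin{equation}\label{eq:rho}
-\rho_{yy}-\rho_{pp}\,\nu=(\chi'''*g)\,\nu ,
\end{equation}
where the convolution is in $p$.

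We first construct a bounded solution of \eqref{eq:rho}. For $\lambda>0$ and a bounded Borel function $f$ on $\R$, the equation $-\xi''+\lambda\xi\nu=f\nu$ has a continuous solution $\xi=\mathcal R_\lambda f$ with $\lambda\sup|\xi|\le\sup|f|$. It is obtained as a limit of solutions of Dirichlet problems, using the maximum principle. It is the only bounded solution: if $f=0$, then $|\xi|$ is convex, hence constant, and $\nu\not\equiv0$ forces $\xi=0$. The resolvent identity gives $\|\partial_\lambda^j\mathcal R_\lambda\|\le j!\,\lambda^{-j-1}$. So the operator-valued multiplier $\mathcal M(t)=(it)^3\hat\chi(t)\mathcal R_{t^2}$ satisfies
\[
\|\mathcal M^{(j)}(t)\|\le C(\chi,N)\,|t|^{1-j}(1+|t|)^{-N}\qquad\text{for }j=0,1,2\text{ and all }N.
\]
Its dyadic piece at $|t|\approx2^l$, $l\in\Z$, has a kernel of $L^1$ norm at most $C(\chi,N)2^l(1+2^l)^{-N}$. Hence $\mathcal M$ is the Fourier transform of a kernel $\mathcal K(p)$ which is integrable together with all its derivatives, with bounds depending only on $\chi$. If $g$ is smooth and compactly supported in $p$, uniformly in $y$, then $\xi=\mathcal K*g$ solves \eqref{eq:rho}, and $|\partial_p^j\xi|\le C(\chi,j)$. By the equation, these derivatives are locally Lipschitz with uniform bounds. Mollification and truncation in $p$ then give such a solution $\xi$ for our $g$.

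Let $\varrho=\rho-\xi+\sup|\xi|+1\ge1$. It is locally Lipschitz and smooth in $p$, and it solves $\varrho_{yy}+\varrho_{pp}\nu=0$. Testing with $\eta^2/\varrho$ gives
\[
\iint\eta^2\big((\log\varrho)_y^2\,dy+(\log\varrho)_p^2\,d\nu\big)dp\le4\iint\big(\eta_y^2\,dy+\eta_p^2\,d\nu\big)dp .
\]
The right side is bounded for the standard cutoffs of $B_{R_j/2}$ in $B_{R_j}$. By the observation above, $\varrho$ is constant. This proves the claim.

Since $u$ is finite, $w_{pp}(\cdot,0)$ has infinite mass, and so $\rho_s(0,0)\to\infty$ as $s\to\infty$. Thus $\rho_s\ge3$ on $\R^2$ for some $s$. Then $w_p(\cdot,y)$ increases by at least $3$ on every open interval of length $2s$. So $u_x(\cdot,y)$ increases by at most $2s$ on every interval of length $2$, and $Q\le2s$.

\textbf{Step 4.} Let $\tilde u$ be convex. Suppose that $\tilde u-u$ is bounded and that $\mu_{\tilde u}-\mu$ has a sign. We show that $\mu_{\tilde u}=\mu$.

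Label the two functions $u_1,u_2$ so that $\sigma=\mu_{u_1}-\mu_{u_2}\ge0$. Let $\delta=u_1-u_2$ and $\mathcal A=\operatorname{cof}D^2(u_1+u_2)$. For smooth functions we have $2\sigma=\operatorname{div}(\mathcal AD\delta)$. Testing with $\eta^2e^\delta$ gives
\[
2\int\eta^2e^\delta\,d\sigma\le\int e^\delta\,\mathcal A(D\eta,D\eta).
\]
This computation does not use the sign of $\sigma$, so the inequality holds in general by mollification.

Let $\eta_h$ be the standard cutoff of $B_{1/4}$ in $B_{1/2}$, in the coordinates that normalize $u$ at a large height $h$. In these coordinates $(u_1+u_2)/h$ is bounded on $B_1$, so its Hessian has bounded mass on $B_{1/2}$. Scaling back, we get
\[
\int\mathcal A(D\eta_h,D\eta_h)\le Ch/|E_h| .
\]
By \eqref{eq:nest}, $|F_h|$ is continuous in $h$. Choose $h=h_j$ with $C_1F_h=[-R_j,R_j]$. Then \eqref{eq:vol} gives $h^2=O(|E_h\cap V|^2|F_h|^2)=O(|E_h|^2)$. So these cutoffs have bounded energy, and the observation above gives $\sigma=0$.

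\textbf{Step 5.} We show that $Q$ is constant. The function $\hat u=u+Q/2$ is the mean of two solutions. Lemma \ref{lem:mink} gives $\mu_{\hat u}\ge\mu$, so $\mu_{\hat u}=\mu$ by Step 4. By Lemma \ref{lem:env} and Step 4, the function $g_\tau=u-\tau Q$ agrees with its convex envelope on $\operatorname{supp}\mu$, for every $\tau>0$. Thus for $X\in\operatorname{supp}\mu$, $Y\in\R^2$ and $t>0$,
\[
(1+t)g_\tau(X)\le t\,g_\tau(X+Y)+g_\tau(X-tY).
\]
Let $\tau\to\infty$ and then $t\to\infty$. We obtain $Q(X)\ge Q(X+Y)$, so $Q=Q_0:=\sup Q$ on $\operatorname{supp}\mu$.

The functions $u$ and $\hat u-Q_0/2$ agree on $\operatorname{supp}\mu$, and $\Omega_u=\Omega_{\hat u}$. At a.e.\ point of this set, the suprema defining their Legendre transforms are attained on $\operatorname{supp}\mu$. So the transforms agree, and $Q\equiv Q_0$.

Finally, let $a=u(\cdot+e_1)-u$. The function $u(\cdot+je_1)=u+ja+\frac12j(j-1)Q_0$ is convex for all $j\in\Z$. Hence $a$ is affine, and Lemma \ref{lem:alg} applies.
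\end{proof}

\section{An example: one-sided power densities}\label{sec:ex}

We now construct Example \ref{ex:sharp}. Fix $\alpha>0$, and let $\lambda=2+\frac\alpha2$ and $f(t)=t_+^\alpha$.

\medskip
\noindent\textbf{The planar solution.} Let $\eta$ be the even solution of $\eta''=\eta^{1-2\lambda}$ with $\eta(0)=1$. As $\xi\to\infty$, $\eta'(\xi)$ increases to a finite limit $c_1>0$, and $\eta-\xi\eta'$ decreases to a finite limit $c_2$. We have
\[
\Big(\eta'(\eta-\xi\eta')-\frac{\xi\eta^{2-2\lambda}}{\lambda-1}\Big)'=\frac{\lambda-2}{\lambda-1}\,\eta^{2-2\lambda}>0 .
\]
Integration over $(0,\infty)$ gives $c_1c_2>0$. Therefore
\[
N(x,t)=\begin{cases}t\,\eta(x/t),&t>0,\\ (c_1|x|+c_2t)_+,&t\le0,\end{cases}
\]
is the support function of the convex hull of the origin and the arc $\xi\mapsto(\eta',\eta-\xi\eta')$. The function $N^\lambda$ is convex and $C^1$. On $\{t\le0\}$ its gradient takes values in two rays. On $\{t>0\}$,
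\[
\det D^2N^\lambda=\lambda^2(\lambda-1)\,t^{2\lambda-4}\,\eta^{2\lambda-1}\eta''=\lambda^2(\lambda-1)\,t^\alpha .
\]
So a multiple $u_0$ of $N^\lambda$ solves $\det D^2u_0=f(t)$ in $\R^2$. It is not a periodic solution, because $u_0(x,0)$ is a positive multiple of $|x|^\lambda$. In contrast, all solutions for the two-sided density $|t|^\alpha$ are quadratic in $x$ \cite{JX}.

For $d\ge1$, take $u_0(x_1,y_1)+\frac12|x'|^2+|y'|$, where $x'$ and $y'$ are the remaining variables. Its Monge-Amp\`ere measure is invariant under $V$, and $\nu(B_R)=O(R^{1+\alpha})$. This covers all $\theta>1$.

\medskip
\noindent\textbf{Lifting to a curved surface.} Let $u_1(x,t)=\min_{\xi}\big(u_0(\xi,t)+\frac12(x-\xi)^2\big)$. It is convex and $C^1$, and on $\{t\le0\}$ its gradient lies in the same two rays. If $w_0$ is the partial Legendre transform of $u_0$ in $x$, then that of $u_1$ is $w_0+\frac12p^2$. Let $\Psi''=f$ with $\Psi=0$ for $t\le0$, and put $\rho=\partial_{pp}w_0$. Since $\partial_{tt}w_0=-f\rho$ in $\{t>0\}$, we get
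\[
\det D^2(u_1+s\Psi)=f\,\frac{\rho+s}{\rho+1}\qquad\text{in }\{t>0\},\quad\text{for }s\ge0 .
\]
There is no mass in $\{t\le0\}$. Now define
\[
u_2(x,t,t')=u_1(x,t)+\max\{t',2\Psi(t)\}.
\]
Its Monge-Amp\`ere measure is carried by the surface $t'=2\Psi(t)$. There $\partial u_2$ consists of the points $(D(u_1+s\Psi),1-\frac s2)$ with $0\le s\le2$. The part of the surface over a Borel set $W\subset\R^2$ therefore has mass
\[
\frac12\int_0^2\mu_{u_1+s\Psi}(W)\,ds=\int_Wf(t)\,dx\,dt .
\]
So $\mu_{u_2}$ is invariant under translations in $x$, and $\nu(B_R)=O(R^{(1+\alpha)/(2+\alpha)})$.

The Legendre transform of $u_2(\cdot,0,0)$ is $\frac12p^2+c_3|p|^{\lambda/(\lambda-1)}$ with $c_3>0$. It is not at bounded distance from a quadratic polynomial, so $u_2$ is not a periodic solution. For $d\ge2$ we add $\frac12|x'|^2+|y'|$ in the remaining variables. This covers all $\theta>\frac12$.

\appendix

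\section{A Pogorelov estimate and a Minkowski inequality}

Both lemmas are known, and we include their short proofs. The first is Pogorelov's estimate in a direction in which the density is constant; compare \cite[Section 2]{DS}.

\begin{Lemma}\label{lem:pog}
Let $S$ be a bounded convex domain. Let $\psi\in C^4(\overline S)$ satisfy $D^2\psi>0$ and $\psi=0$ on $\partial S$. If $\partial_1\det D^2\psi=0$, then $|\psi|\psi_{11}\le C\Lambda^2$, where $\Lambda=\max|\psi_1|$.
\end{Lemma}

\begin{proof}
Consider a maximum point of $\log\psi_{11}+\log|\psi|+\psi_1^2/(2\Lambda^2)$. After a linear change of variables that fixes $e_1$, the Hessian is diagonal there. Let $L=\sum_i\psi_{ii}^{-1}\partial_{ii}$. Differentiating the equation gives $L\psi_1=0$ and $L\psi_{11}=\sum_{i,j}\psi_{1ij}^2/(\psi_{ii}\psi_{jj})$. Using the first-order conditions, we find
\[
L\log\psi_{11}\ge\sum_{i\ge2}\frac{\psi_{11i}^2}{\psi_{11}^2\psi_{ii}}=\sum_{i\ge2}\frac{\psi_i^2}{\psi^2\psi_{ii}} .
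\]
The second-order condition then yields
\[
0\ge-\frac n{|\psi|}-\frac{\psi_1^2}{\psi^2\psi_{11}}+\frac{\psi_{11}}{\Lambda^2}.
\]
So $Y=|\psi|\psi_{11}/\Lambda^2$ satisfies $Y^2\le nY+1$ at this point, and the estimate follows.
\end{proof}

The second is a real version of Dinew's inequality for mixed Monge-Amp\`ere measures \cite{Di}.

\begin{Lemma}\label{lem:mink}
Let $\phi_0,\phi_1$ be convex on a convex domain, and let $\sigma$ be a nonnegative measure with $\mu_{\phi_0},\mu_{\phi_1}\ge\sigma$. Then $\mu_{(1-t)\phi_0+t\phi_1}\ge\sigma$ for $0\le t\le1$.
\end{Lemma}

\begin{proof}
The subdifferential of a sum is the sum of the subdifferentials. So if $\sigma$ is a finite sum of Dirac masses, the claim is the Brunn-Minkowski inequality. In general, work in a relatively compact ball and write $\mu_{\phi_i}=\sigma+\tau_i$. Approximate $\sigma,\tau_0,\tau_1$ weakly by finite sums of Dirac masses with bounded total mass, and solve the two Dirichlet problems with boundary values $\phi_0$ and $\phi_1$. The solutions converge to $\phi_0$ and $\phi_1$, and the inequality passes to the limit.
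\end{proof}

\end{document}
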